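# Exact asymptotics for an On–Off fluid queue with dependent Gaussian noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zwart, Borst and Dębicki found the exact workload asymptotics of a queue fed by Brownian motion and an On–Off source with smooth Weibull-type On periods. We prove their formula for general subexponential On periods and for Gaussian noise with dependent increments, under a growth condition that is sharp. For fractional Brownian motion we also find the exact asymptotics at and beyond the threshold. First the constant in the formula changes. Then, at an explicit critical value, a different overflow mechanism takes over.

## 1. Introduction

### The model

A stationary On–Off source produces fluid at rate $r$ while On, and $Y(t)$ is its output during $[0,t]$. The generic On and Off periods $T,U$ are independent and positive, with finite means. Let $T^r$ have density $P(T>t)/ET$, and define $U^r$ likewise.

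The source runs through independent cycles $n=0,1,\dots$, each an Off period $U_n$ followed by an On period $T_n$. For $n\ge1$ the pair $(U_n,T_n)$ is distributed as $(U,T)$. The pair $(U_0,T_0)$ is distributed as $(0,T^r)$ with probability $p=ET/(ET+EU)$, and as $(U^r,T)$ otherwise.

Let $X$ be an independent, continuous, centered Gaussian process with stationary increments, $X(0)=0$ and variance function $v$. Assume $\rho=pr<c<r$, and put
$$a=r-c,\qquad b=c-\rho,\qquad S(t)=Y(t)-ct,\qquad V=\sup_{t\ge0}[X(t)+S(t)],$$
$$\bar F(t)=P(T^r>t)=e^{-Q(t)},\qquad K_g=\frac{p(r-\rho)}{b-g},\qquad \pi(u)=P\big(X(T^r)+aT^r>u\big).$$
Write $V_X^g=\sup_{t\ge0}[X(t)-gt]$. The standard normal density and tail are $\varphi$ and $\Psi$. The letter $C$ denotes positive constants that may change from line to line.

### Known results

Zwart, Borst and Dębicki [1, Theorem 3.1] proved
$$P(V>u)\sim K_0\,\pi(u),\qquad u\to\infty,\tag{1}$$
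when $X$ is Brownian motion and $P(T>t)=e^{-L(t)t^\beta}$. Here $0<\beta<1$, and $L$ is slowly varying and twice differentiable with $L'=o(L/t)$ and $L''=o(L/t^2)$. Their proof uses regeneration, and hence independent increments.

For $X=0$, (1) holds whenever $T^r$ is subexponential [2]. Conditions under which the noise can be ignored are given in [3, 4]. Later work treats regenerative processes [5], Lévy noise with regularly varying jumps and On periods [6], and driftless Gaussian processes over a Weibullian time [7]. Purely Gaussian superpositions are treated in [8, 9].

To my knowledge, [1] has remained the best result for $r>c$ when the Gaussian noise cannot be ignored. I know of no exact asymptotics in that situation for noise with dependent increments.

### New results

Define
$$D(t)=1+\sup\{|v(x)-v(y)|:\ 0\le x,y\le t,\ |x-y|\le1\}.$$

**Theorem 1.** *Let $T^r$ be subexponential, and let $v$ be regularly varying at infinity with index $2H\in(0,2)$. Then (1) holds in each of the following cases:*

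1. *$D$ is bounded. This holds for Brownian motion and whenever $H<1/2$.*
2. *$H=1/2$ and $Q(u)=O(u^\beta)$ for some $\beta\in(0,1)$.*
3. *$H>1/2$ and $Q(u)=o(u^2/v(u))$.*

Thus Brownian noise requires no assumption beyond the one used for $X=0$. For the On periods of [1], the theorem covers every such Gaussian process with $\beta<2-2H$.

For the second theorem, let $X$ be fractional Brownian motion (fBm), so $v(t)=t^{2H}$, with $H>1/2$. Put $\alpha=2-2H$. For $\kappa\in(0,\infty)$ let
$$\gamma=\gamma(\kappa)=\tfrac12\Big(\sqrt{a^2+8H(1-H)\kappa}-a\Big).$$
Let $\kappa_c$ be the unique $\kappa$ for which
$$\gamma(\gamma+aH)^{2H-1}=b^{2H}(1-H)^{2H-1}.$$
Then $\gamma(\kappa)<b$ for $\kappa\le\kappa_c$. Set
$$t_u=\frac{Hu}{(1-H)b},\qquad \theta_u=\frac bH\,t_u^{1-2H},\qquad z_u=\theta_ut_u^H .$$
For $\theta\ge0$ define $\Lambda_u(\theta)$ by
$$E\Big[e^{\theta((r-\rho)T-\rho U)-\Lambda_u(\theta)(T+U)}\ \Big|\ T\le\sqrt u\Big]=1.\tag{2}$$
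Let $\mathcal H=2^{-1/(2H)}\mathcal H_{2H}$, where $\mathcal H_{2H}$ is Pickands' constant, and put
$$\mathcal I(u)=\min_{t_u/2\le t\le2t_u}\ \max_{\theta\ge0}\Big\{\theta(u+bt)-\tfrac12\theta^2t^{2H}-t\Lambda_u(\theta)\Big\},\qquad
\Gamma(u)=\frac{\mathcal H\,z_u^{1/H-2}}{\sqrt{H(1-H)}}\,e^{-\mathcal I(u)}.\tag{3}$$

**Theorem 2.** *Let $X$ be fBm with $H>1/2$. Let $T^r$ be subexponential with $Q(u)/u^\alpha\to\kappa\in(0,\infty]$. If $\kappa\ge\kappa_c$, assume also $EU^2<\infty$. Then*
$$P(V>u)\sim\begin{cases}K_\gamma\,\pi(u),&\kappa<\kappa_c,\\ K_\gamma\,\pi(u)+\Gamma(u),&\kappa=\kappa_c,\\ \Gamma(u),&\kappa>\kappa_c.\end{cases}$$
*In all three cases (1) fails. When $EU^2<\infty$,*
$$\mathcal I(u)=\tfrac12z_u^2-(\tfrac12+o(1))\,\sigma_Y^2\theta_u^2t_u,\qquad \sigma_Y^2=\frac{E((r-\rho)T-\rho U)^2}{E(T+U)}.\tag{4}$$

So the growth condition in case 3 of Theorem 1 cannot be weakened from $o$ to $O$.

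Hüsler and Piterbarg [10] showed that $P(V_X^b>u)$ is asymptotic to $\Gamma(u)$ with $\mathcal I(u)$ replaced by $z_u^2/2$. Since $\theta_u^2t_u\asymp u^{3-4H}$, Theorem 2 shows that for $\kappa>\kappa_c$ the source can be replaced by its mean rate if and only if $H>3/4$. The same threshold is known for the sum of fBm and Brownian motion [8].

The two theorems settle the fBm–Weibull model for all values of $H$, $\beta$ and $\lambda$.

**Corollary 3.** *Let $X$ be fBm with $H\in(0,1)$, let $P(T>t)=e^{-\lambda t^\beta}$ with $0<\beta<1$, and let $EU^2<\infty$. If $\beta<2-2H$, then*
$$P(V>u)\sim K_0\,\frac{(u/a)^{1-\beta}}{\lambda\beta\,ET}\exp\Big(-\min_{s>0}\Big\{\lambda s^\beta+\frac{(u-as)^2}{2s^{2H}}\Big\}\Big).$$
*If $\beta=2-2H$, Theorem 2 applies with $\kappa=\lambda$. If $\beta>2-2H$, then $P(V>u)\sim\Gamma(u)$.*

## 2. Tools

### Quoted results

We use standard facts about regular variation and the following three results.

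**(JL)** (Jelenković and Lazar [2]; see also [11, Theorem 2.1].) If $T^r$ is subexponential and $\rho<d<r$, then
$$P\Big(\sup_t[Y(t)-dt]>x\Big)\sim p\,\frac{r-\rho}{d-\rho}\,\bar F\Big(\frac{x}{r-d}\Big).$$

**(BT)** (Borell–TIS inequality.) Let $M$ be the supremum of an a.s. bounded, separable, centered Gaussian process with variances at most $\sigma^2$. For $x,\theta\ge0$,
$$P(M>EM+x)\le e^{-x^2/2\sigma^2},\qquad Ee^{\theta M}\le e^{\theta EM+\theta^2\sigma^2/2}.$$

**(P)** (Pickands, Piterbarg; see [12, Lemma D.1, Theorems D.2 and D.3].) For fBm, $\zeta(x)=e^{-Hx}X(e^x)$ is stationary, with correlation $1-\frac12|x|^{2H}(1+o(1))$ at $0$. For fixed $B>0$, as $z\to\infty$,
$$P\Big(\max_{[0,B]}\zeta>z\Big)\sim B\mathcal Hz^{1/H}\Psi(z),\qquad P\Big(\max_{[0,Bz^{-1/H}]}\zeta>z\Big)\sim\mathcal H(B)\Psi(z),$$
where $\mathcal H(B)/B\to\mathcal H$ as $B\to\infty$. If $H>1/2$ and $k>0$, then
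$$P\Big(\max_{|x|\le1}\frac{\zeta(x)}{1+k|x|}>z\Big)\sim\Psi(z).$$

### The tent bound

We replace regeneration by a pathwise bound, which refines the drift perturbation used in reduced-load arguments such as [3]. For $-a<g<b$ put
$$A_g=\frac{\sup_t[S(t)+gt]}{a+g},\qquad \tau_{s,g}(t)=\min\{at,\ as-g(t-s)\}.$$
The supremum is attained, first at a time $t^g$. Since $S(t)\le at$, we have
$$S\le\tau_{A_g,g},\qquad t^g\ge A_g,\qquad S(t^g)=aA_g-g(t^g-A_g).\tag{5}$$
The function $\tau_{s,g}$ is nondecreasing in $s$. By (JL),
$$P(A_g>s)\sim K_g\bar F(s).\tag{6}$$
Thus changing $g$ changes the constant but not the argument of $\bar F$.

Suppose that $f_u:[0,\infty)\to[0,1]$ is nondecreasing and that $f_u(s)=o(Ef_u(T^r))$ for each fixed $s$. Then
$$Ef_u(A_g)\sim K_g\,Ef_u(T^r).\tag{7}$$
Indeed, $Ef_u(A_g)=\int_0^1P(f_u(A_g)>y)\,dy$. For $y\ge f_u(s_0)$, the set $\{f_u>y\}$ is empty or a half-line contained in $[s_0,\infty)$. Apply (6) to these half-lines and let $s_0\to\infty$.

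## 3. Proof of Theorem 1

Let $\bar v(t)=\max_{[0,t]}v$, so that $\bar v\sim v$. Put
$$k_s(t)=\operatorname{Cov}(X(t)-X(s),X(s))=\tfrac12\big[v(t)-v(s)-v(|t-s|)\big].$$

**Lemma 4.** *For $s\ge1$ and $t\ge0$,*
$$\bar v(s)\le2sD(s),\qquad |k_s(t)|\le4D(2s)(1+|t-s|).$$
*Moreover, $D(t)$ is bounded if $H<1/2$, is $t^{o(1)}$ if $H=1/2$, and is $O(v(t)/t)$ if $H>1/2$.*

*Proof.* The first bound, and the second for $t\le2s$, follow by summing increments of $v$. If $h=t-s>s$, subadditivity of $\sqrt v$ gives $\sqrt{v(h)}\le(2h/s)\sqrt{\bar v(s)}$. Cauchy–Schwarz then gives $|k_s(t)|\le2h\bar v(s)/s\le4hD(s)$.

For the last claim we use Marchaud's dyadic argument. We have
$$|v(x+2h)-2v(x+h)+v(x)|=2\,|\operatorname{Cov}(X(h),X(x+2h)-X(x+h))|\le2v(h).$$
Hence $|v(x+h)-v(x)|\le\frac12|v(x+2h)-v(x)|+v(h)$. Iterating $n$ times gives
$$D(2^n)\le1+2\sum_{j=0}^{n+1}2^{-j}\bar v(2^j).$$
The ratio of successive terms tends to $2^{2H-1}$, which proves the claim. ∎

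Fix $0<\varepsilon<\min(a,b)$ and let
$$R_s=\sup_{t\ge0}\big[|X(t)-X(s)|-\varepsilon|t-s|\big].$$

**Lemma 5.** *Uniformly in $s\ge0$ and $x\ge1$, $\;P(R_s>x)\le C\exp\big(-x^2/(C\bar v(x))\big)$.*

*Proof.* The forward and backward increments of $X$ from $s$ have the law of $X$. Hence $P(R_s>x)\le4P(V_X^\varepsilon>x)$.

Cut $[0,nm]$ into $n$ intervals of length $m$. The oscillations of $X$ on them are identically distributed and integrable, so their maximum has mean $o(n)$. Thus $E\max_{[0,nm]}|X|\le n\sqrt{v(m)}+o(n)$. As $m$ is arbitrary, $E\max_{[0,t]}|X|=o(t)$.

If $V_X^\varepsilon>x$, then $\max_{[0,2^jx]}X>\min(1,\varepsilon/2)\,2^jx$ for some $j\ge0$. For large $x$, (BT) and Potter's bounds show that the $j$th event has probability at most $\exp(-2^{j(1-H)}x^2/(C\bar v(x)))$. Sum over $j$. ∎

**Lemma 6.** *Under the hypotheses of Theorem 1, $Q(u/a)=o(u^2/v(u))$ and*
$$P\big(|X(T^r)+aT^r-u|\le R_{T^r}\big)=o(\pi(u)).$$

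*Proof.* Note that $\pi(u)\ge\bar F(u/a)/2$, and that $Q=0$ on $(-\infty,0]$.

*Step 1: a scale.* There is $x_u$ such that
$$\sqrt{v(u)}=o(x_u),\qquad x_u=o(u),\qquad x_uD(3u/a)=o(v(u)),\tag{8}$$
$$Q(u/a)-Q((u-x)/a)=o(x^2/v(u))\quad\text{uniformly in }x\ge x_u.\tag{9}$$

In case 1, $v(u)=O(u)$. Since $T^r$ is long-tailed, $Q(t+1)-Q(t)\to0$. Treating $x\le u/2$ and $x>u/2$ separately, we get
$$e_u:=\sup_{x\ge1}\frac{Q(u/a)-Q((u-x)/a)}{x}\to0.$$
Take $x_u=v(u)\max(\sqrt{e_u},v(u)^{-1/4})$.

In case 2 take $x_u=u^{(3+\beta)/4}$. In case 3 take $x_u=u\,(Q(u/a)v(u)/u^2)^{1/4}$. In both cases $Q(u/a)=o(x_u^2/v(u))$, and Lemma 4 gives (8).

Taking $x=u$ in (9) proves the first assertion. We now split the event in the second assertion according to the value $s$ of $T^r$ and the size of $N_s=|X(s)|+R_s$.

*Step 2: $s>(u+x_u)/a$.* Here $(as-u)/\sqrt{v(s)}\to\infty$ uniformly, and the family $(R_s)$ is tight. The conditional probability of the event therefore tends to $0$ uniformly. The contribution is $o(\bar F(u/a))$.

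*Step 3: $s\le(u+x_u)/a$ and $N_s>x_u$.* By Lemma 5,
$$P(N_s>x)\le Ce^{-x^2/(Cv(u))},\qquad s\le 2u/a,\quad 2\le x\le u.\tag{10}$$
The event forces $as+N_s\ge u$. Its contribution is therefore at most
$$\sum_{j\ge0:\ 2^jx_u\le u}\bar F\Big(\frac{u-2^{j+1}x_u}{a}\Big)\,Ce^{-4^jx_u^2/(Cv(u))}.$$
By (8) and (9), this is $o(\bar F(u/a))$.

*Step 4: $N_s\le x_u$.* The event now forces $y=u-as$ to satisfy $|y|\le x_u$. Put
$$X^\perp(t)=X(t)-X(s)-\frac{k_s(t)X(s)}{v(s)},\qquad W=\sup_t\Big[|X^\perp(t)|-\frac\varepsilon2|t-s|\Big].$$
Then $W$ is independent of $X(s)$. The two processes $X^\perp\pm k_sX(s)/v(s)$ have the law of $X(\cdot)-X(s)$, and their average is $X^\perp$. So $W$ also satisfies the tail bound of Lemma 5.

By Lemma 4 and (8), for large $u$ we have $R_s\le W':=\min(W+1,x_u)$ on $\{N_s\le x_u\}$. Let $\theta=3x_u/v(s)$. Since $\varphi(z)/\Psi(z)\le1+|z|$,
$$P(|X(s)-y|\le W')\le P(X(s)>y)\,E\big[e^{\theta W'}-e^{-\theta W'}\big].$$

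For $1\le x\le x_u$, Lemma 4 and (8) give $\theta\bar v(x)/x\le2\theta D(x_u)\to0$. Thus $\theta x=o(x^2/\bar v(x))$ uniformly on this range, and $Ee^{2\theta W'}$ stays bounded. Also $\theta\to0$ and $W$ is tight. Hence the last expectation in the display tends to $0$, uniformly in $s$. Integrating over the law of $T^r$ gives $o(\pi(u))$. ∎

*Proof of Theorem 1.* Define
$$f_u^+(s)=P\Big(\sup_{t\ge0}[X(t)+\tau_{s,\varepsilon}(t)]>u\Big),\qquad f_u^-(s)=P\Big(\inf_{t\ge s}[X(t)+as+\varepsilon(t-s)]>u\Big).$$
Both functions are nondecreasing in $s$. By (5) and independence,
$$Ef_u^-(A_{-\varepsilon})\le P(V>u)\le Ef_u^+(A_\varepsilon).$$

The supremum and the infimum both lie within $R_s$ of $X(s)+as$. Lemma 6 therefore gives $Ef_u^\pm(T^r)\sim\pi(u)$. For fixed $s$, (10) and Lemma 6 give $f_u^\pm(s)\le Ce^{-u^2/(Cv(u))}=o(\pi(u))$. By (7),
$$K_{-\varepsilon}\le\liminf_{u\to\infty}\frac{P(V>u)}{\pi(u)}\le\limsup_{u\to\infty}\frac{P(V>u)}{\pi(u)}\le K_\varepsilon.$$
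Let $\varepsilon\downarrow0$. ∎

## 4. Fractional Brownian motion: one long On period

In Sections 4 and 5 we assume the hypotheses of Theorem 2.

### Logarithmic bounds

Let $f$ be continuous, with $f(t)/(1+t)$ bounded below by a positive constant on a closed set $F\subset[0,\infty)$. Self-similarity and (BT), applied to $X/f$, give
$$P\big(X(ut)>uf(t)\text{ for some }t\in F\big)\le\exp\Big(-\Big(\inf_F\frac{f(t)^2}{2t^{2H}}-o(1)\Big)u^\alpha\Big).\tag{11}$$

Define
$$j(s)=\kappa s^\alpha+\frac{(1-as)_+^2}{2s^{2H}},\qquad I_{\rm on}=\inf_{s>0}j(s),\qquad I_G=\min_{t>0}\frac{(1+bt)^2}{2t^{2H}}=\frac{z_u^2}{2u^\alpha}.$$
The last minimum is attained only at $t=t_u/u$.

For $s=1/(a+w)$ with $w\ge0$, we have $j=(\kappa+w^2/2)(a+w)^{-\alpha}$. Its derivative in $w$ has the sign of $Hw^2+aw-\alpha\kappa$. So for finite $\kappa$, the function $j$ has a unique minimizer $s_*<1/a$, and
$$\frac{H(1-as_*)}{s_*}=\gamma,\qquad I_{\rm on}=\frac{\gamma(\gamma+aH)^{2H-1}}{\alpha H^{2H}},\qquad I_G=\frac{b^{2H}(1-H)^{2H-1}}{\alpha H^{2H}}.$$
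In particular, $I_{\rm on}-I_G$ has the sign of $\kappa-\kappa_c$.

For $0<g\le b$, direct minimization gives
$$G_g(s):=\inf_{t>0}\frac{(1-\tau_{s,g}(t))_+^2}{2t^{2H}}=\begin{cases}(1-as)_+^2/(2s^{2H}),&H(1-as)\le gs,\\ I_G\,(g/b)^{2H}(1-(a+g)s)^\alpha,&\text{otherwise.}\end{cases}\tag{12}$$
This is jointly continuous in $(g,s)$. Put $J_g(s)=\kappa s^\alpha+G_g(s)$. For $0<g<b$ and every closed interval $F\subset[0,\infty)$,
$$P(V>u,\ A_g/u\in F)\le\exp\big(-(\inf_FJ_g-o(1))u^\alpha\big).\tag{13}$$
Here $\infty\cdot0=0$, and an infinite rate means that the bound holds with every finite rate.

To prove (13), split $F$ into finitely many short intervals $[s_1,s_2]$ and possibly a half-line beyond $1/a$. Bound $P(A_g\ge s_1u)$ by (6). On $\{A_g\le s_2u\}$ with $s_2<1/a$, bound the conditional probability of $\{V>u\}$ given $Y$ by (5) and (11). Then let the mesh tend to zero.

The function $\psi_u(s)=\Psi((u-as)/s^H)$ is increasing, and $\pi(u)=E\psi_u(T^r)$. For $A=T^r$ or $A=A_g$, the same splitting gives
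$$E[\psi_u(A);\,A/u\in F]\le\exp\big(-(\inf_Fj-o(1))u^\alpha\big).\tag{14}$$
For finite $\kappa$ we also have $\pi(u)\ge\bar F(s_*u)\psi_u(s_*u)$. Hence $\log\pi(u)\sim-I_{\rm on}u^\alpha$, and (7) gives $E\psi_u(A_g)\sim K_g\pi(u)$.

### The exact constant

Write $\hat Y(t)=Y(t)-\rho t=S(t)+bt$.

**Proposition 7.** *Let $\kappa\le\kappa_c$ and $0<\varepsilon<\min(\gamma,b-\gamma)$. There is $\delta_0>0$ such that, for all $0<\delta\le\delta_0$ and $0<g<b$,*
$$P\big(V>u,\ A_g\ge(s_*-\delta)u\big)\le(K_{\gamma+\varepsilon}+o(1))\,\pi(u).$$
*Moreover, with $\mathcal E=\{\max_{t\le2u/a}\hat Y(t)>(a+b)s_*u/2\}$,*
$$P(V>u,\ \mathcal E)\ge(K_{\gamma-\varepsilon}-o(1))\,\pi(u).$$

*Proof. Upper bound.* Put $g_+=\gamma+\varepsilon$ and $w_0=(\gamma+\varepsilon/2)/H$. Choose $\eta\in(0,s_*)$ so that $0<(1-as)/s\le w_0$ whenever $|s-s_*|\le\eta$.

For such $s$, let $z=u^{1-H}(1-as)/s^H$. Self-similarity gives
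$$P\Big(\sup_t[X(t)+\tau_{su,g_+}(t)]>u\Big)\le P\Big(\sup_t\frac{X(t)}{f(t)}>z\Big),\qquad f(t)=1+\frac{a(1-t)_++g_+(t-1)_+}{w_0}.$$
Since $g_+/w_0>H$, there is $k>0$ with $t^H/f(t)\le1/(1+k|\log t|)$ for $|\log t|\le1$. Outside this range $t^H/f(t)$ is bounded by a constant less than $1$. By (P) and (BT), the right side is $(1+o(1))\Psi(z)=(1+o(1))\psi_u(su)$, uniformly in $s$.

Now split according to $A_{g_+}$.

- The range $|A_{g_+}/u-s_*|\le\eta$ contributes at most $(1+o(1))E\psi_u(A_{g_+})\sim K_{g_+}\pi(u)$.
- The range $A_{g_+}/u\ge s_*+\eta$ contributes $o(\pi(u))$ by (13), because $J_{g_+}=j$ there.
- On $\{A_{g_+}\le(s_*-\eta)u,\ A_g\ge(s_*-\delta)u\}$, use (5), (6) and (11). They give an exponential rate of at least $\kappa(s_*-\delta)^\alpha+G_{g_+}(s_*-\eta)$. This exceeds $I_{\rm on}$ for small $\delta$, since $G_{g_+}(s_*-\eta)>G_{g_+}(s_*)$.

*Lower bound.* Put $g_-=\gamma-\varepsilon$, $A=A_{g_-}$ and $t'=t^{g_-}$. By (5),
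$$(a+\gamma)A_\gamma\ge S(t')+\gamma t'=(a+\gamma)A+\varepsilon(t'-A).$$
Hence $A\le A_\gamma$. Moreover, on the event
$$\mathcal E'=\{A\ge(s_*-\delta)u,\ A_\gamma\le(s_*+\delta)u\},$$
both $A/u$ and $t'/u$ are within $C\delta/\varepsilon$ of $s_*$. Since $\hat Y(t')\ge(a+b)A$, we have $\mathcal E'\subset\mathcal E$ for small $\delta$.

The derivative of $t\mapsto(u-aA+g_-(t-A))/t^H$ has the sign of $g_-t-H(u-aA+g_-(t-A))$. On $\mathcal E'$ and for $t\in[A,t']$, this equals $(-\varepsilon s_*+O(\delta/\varepsilon))u$, which is negative for small $\delta$. Therefore
$$P(X(t')+S(t')>u\mid Y)\ge\psi_u(A)\quad\text{on }\mathcal E'.$$
Finally, by monotonicity of $\psi_u$ and (14),
$$E[\psi_u(A);\mathcal E'^c]\le E[\psi_u(A);A<(s_*-\delta)u]+E[\psi_u(A_\gamma);A_\gamma>(s_*+\delta)u]=o(\pi(u)).$$
Since $E\psi_u(A)\sim K_{g_-}\pi(u)$, the lower bound follows. ∎

## 5. Fractional Brownian motion: no long On period

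Assume $EU^2<\infty$. Let $\mathcal W=[t_u/2,2t_u]$ and define
$$\mathcal C=\{X(t)+S(t)>u\text{ for some }t\in\mathcal W\},\qquad \mathcal G=\{T_n\le\delta_1u\text{ for all }n\le u^2\}.$$
Since $\kappa>0$ and $P(T>x)\le ET\cdot\bar F(x-1)$, there is $k>0$ with $Ee^{2kT_n^\alpha}<\infty$ for $n=0,1$. Thus, for each fixed $\delta_1>0$,
$$P(\mathcal G^c)\le Ce^{-u^\alpha/C}.\tag{15}$$

**Proposition 8.** *Expansion (4) holds. Given $y>0$, for all sufficiently small $\delta_1$,*
$$P(\mathcal C\cap\mathcal G)\sim\Gamma(u),\qquad P\Big(\mathcal G,\ \max_{t\le2u/a}\hat Y(t)>yu\Big)=o(\Gamma(u)).$$

*Proof.* Let $\tilde P$ be the law under which every cycle is conditioned on $T_n\le\delta_1u$. Under $\tilde P$ or $P(\cdot\mid\mathcal G)$, the probability that $\lfloor u^2\rfloor$ cycles end by time $Cu$ is $O(e^{-u^2/C'})$ for some $C'$. This follows from Chernoff's bound for the Off periods. Since $P(\mathcal G)\to1$, it suffices to prove the two statements under $\tilde P$, with $\mathcal G$ omitted.

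Recall that $\theta_u\asymp u^{1-2H}\to0$ and $u\theta_u\asymp u^\alpha$.

**Step 1: exponential tilting.** Fix a large $m\ge100$. Take $\delta_1$ so small that $rm\theta_ux\le kx^\alpha$ for $0\le x\le\delta_1u$. Put
$$L_n=U_n+T_n,\qquad \xi_n=(r-\rho)T_n-\rho U_n,\qquad Z_n=L_0+\dots+L_n.$$
Note that $E\xi_1=0$. Define $\Lambda(\theta)$ by $\tilde E\,\omega_1=1$, where $\omega_n=e^{\theta\xi_n-\Lambda(\theta)L_n}$.

For $\theta>0$ we have $-\rho\theta<\Lambda(\theta)<(r-\rho)\theta$. So for $0<\theta\le m\theta_u$, the weights satisfy $\omega_n\le e^{r\theta T_n}\le e^{kT_n^\alpha}$. They tend to $1$ pointwise as $u\to\infty$. Differentiation gives
$$\Lambda'=\frac{\tilde E[\xi_1\omega_1]}{\tilde E[L_1\omega_1]},\qquad \Lambda''=\frac{\tilde E[(\xi_1-\Lambda'L_1)^2\omega_1]}{\tilde E[L_1\omega_1]}\ge0.$$
Also $\Lambda(0)=0$ and $\Lambda'(0+)=O(u^{-10})$. By dominated convergence, $\Lambda''\to\sigma_Y^2>0$ uniformly on $(0,m\theta_u]$. Hence, uniformly on $[\theta_u/10,m\theta_u]$,
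$$\Lambda(\theta)\sim\tfrac12\sigma_Y^2\theta^2,\qquad\Lambda'(\theta)=O(\theta_u),\qquad\Lambda''(\theta)=O(1),\qquad \tilde E\omega_0\to1.\tag{16}$$

The same estimates hold for the function $\Lambda_u$ in (2). Changing the truncation level from $\delta_1u$ to $\sqrt u$ changes the defining expectation by $O(u^{-10})$. Its derivative in $\Lambda$ stays bounded away from zero. So $\Lambda-\Lambda_u=O(u^{-10})$ on this range.

The sequence $e^{\theta\hat Y(Z_n)-\Lambda Z_n}$ is a martingale. The function $\theta\hat Y(t)-\Lambda t$ decreases during Off periods and increases during On periods, so its local maxima occur only at $0$ and at the $Z_n$. For $\theta$ as in (16) and large $u$, Doob's inequality gives
$$\tilde P\Big(\max_{[0,h]}\hat Y>x\Big)\le2e^{-\theta x+h\Lambda(\theta)}.\tag{17}$$
This also holds for the source started with cycle 1.

**Step 2: a moment generating function.** Let $h_u=o(\theta_u^{-2})$. Let $Y_t^\circ$ denote either the maximum or the minimum of $\hat Y$ on $[t,t+h]$. We claim that
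$$\tilde Ee^{\theta Y_t^\circ}\sim e^{t\Lambda(\theta)},\tag{18}$$
uniformly in $t\in\mathcal W$, $0\le h\le h_u$ and $\theta\in[\theta_u/10,10\theta_u]$.

Let $P^\theta$ reweight cycle $n$ by $\omega_n/\tilde E\omega_n$, and let $\nu(dx)=\sum_{n\ge0}P^\theta(Z_n\in dx)$. The tilted cycle law converges in total variation to the original one. Hence the $\nu$-mass of unit intervals is uniformly bounded.

For the source started with cycle 1, put $q(x)=e^{-\Lambda x}\tilde E[e^{\theta Y_x^\circ};L_1>x]$. Decomposing at the last cycle end before $t$ gives
$$e^{-t\Lambda}\tilde Ee^{\theta Y_t^\circ}=e^{-t\Lambda}\tilde E[e^{\theta Y_t^\circ};Z_0>t]+\tilde E\omega_0\int_{[0,t]}q(t-x)\,\nu(dx),$$
$$1=P^\theta(Z_0>t)+\int_{[0,t]}P^\theta(L_1>t-x)\,\nu(dx).$$

On $\{L_1>x\}$ we have $Y_x^\circ\le rT_1+M$, where $M$ is the maximal increment of $\hat Y$ from the end of that cycle over the next $h$ time units. The variable $M$ is independent of the cycle. By (17) with parameter $m\theta_u$, the moment $\tilde Ee^{2\theta M}$ is bounded.

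Consequently $q(x)$ and $P^\theta(L_1>x)$ are both at most $CE[e^{kT_1^\alpha};L_1>x]$, which is decreasing and integrable in $x$. The same bound for cycle 0 shows that both terms involving $\{Z_0>t\}$ tend to zero.

For bounded $x$, the interval $[0,x+h]$ meets $O_P(1+h)$ cycles. Their lengths have bounded second moments, and $\tilde E\xi_1=O(u^{-10})$. Kolmogorov's inequality gives $\max_{[0,x+h]}|\hat Y|=O_P(\sqrt{1+h})$, so $\theta Y^\circ_x\to0$ in probability. The bound by $rT_1+M$ supplies uniform integrability.

Thus $q(x)$ and $P^\theta(L_1>x)$ both tend to $P(L_1>x)$, uniformly on compact sets. Subtracting the two decompositions proves (18).

**Step 3: the rate function.** For $t\in\mathcal W$ let
$$\Phi(t)=\max_{\theta\ge0}\Big\{\theta(u+bt)-\tfrac12\theta^2t^{2H}-t\Lambda(\theta)\Big\},\qquad \Phi_0(t)=\frac{(u+bt)^2}{2t^{2H}}.$$
The expression in braces is concave in $\theta$. Its maximizer $\theta(t)$ solves $\theta t^{2H}+t\Lambda'(\theta)=u+bt$. By (16),
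$$\theta(t)=(u+bt)t^{-2H}+O(\theta_u^2)\in[\theta_u/5,5\theta_u].$$
The same holds with $\Lambda_u$ in place of $\Lambda$, so $\min_{\mathcal W}\Phi=\mathcal I(u)+o(1)$.

With $\theta=\theta(t)$, uniformly on $\mathcal W$,
$$\Phi=\Phi_0-t\Lambda(\theta)+O(u\theta_u^3),\qquad \Phi'=b\theta-H\theta^2t^{2H-1}-\Lambda(\theta)=\Phi_0'+O(\theta_u^2),$$
$$\Phi''=-H(2H-1)\theta^2t^{2H-2}+\frac{(b-2H\theta t^{2H-1}-\Lambda')^2}{t^{2H}+t\Lambda''}=\Phi_0''+o(u^{-2H}).$$
The function $\Phi_0$ has its unique minimum $z_u^2/2$ at $t_u$, and $\Phi_0''(t_u)=H(1-H)z_u^2/t_u^2\asymp u^{-2H}$. The minimizer $t^\circ$ of $\Phi$ therefore satisfies
$$t^\circ=t_u+O(u\theta_u),\qquad \Phi(t)-\Phi(t^\circ)\ge\frac{(t-t^\circ)^2}{Cu^{2H}}\quad(t\in\mathcal W).\tag{19}$$

Evaluating $\Phi$ at $t^\circ$ gives (4). In particular, $\log\Gamma(u)\sim-I_Gu^\alpha$. The last assertion of the proposition now follows from (17) with $\theta=m\theta_u$, $h=2u/a$ and $x=yu$, once $m$ is large enough.

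**Step 4: one-point probabilities.** Put $\theta=\theta(t)$, $\sigma=t^H$ and $\Delta=Y_t^\circ-t\Lambda'(\theta)$. Completing the square gives
$$\tilde E\,\Psi\Big(\frac{u+bt-Y_t^\circ}{\sigma}\Big)=\frac{e^{-\theta^2\sigma^2/2}}{\theta\sigma}\,\tilde E\Big[e^{\theta\Delta}\int_0^\infty e^{-x}\varphi\Big(\frac{x}{\theta\sigma}-\frac\Delta\sigma\Big)dx\Big].$$
Here $\theta\sigma\to\infty$. Under the probability law weighted by $e^{\theta\Delta}$, (16) and (18) show that $e^{\pm\Delta/\sigma}$ has mean $(1+o(1))e^{O(t/\sigma^2)}\to1$. So $\cosh(\Delta/\sigma)$ has mean tending to $1$, and $\Delta/\sigma\to0$ in probability under that law. Bounded convergence and (18) give, uniformly,
$$\tilde E\,\Psi\Big(\frac{u+bt-Y_t^\circ}{t^H}\Big)\sim\frac{e^{-\Phi(t)}}{\sqrt{2\pi}\,\theta(t)t^H}.\tag{20}$$

**Step 5: localization.** Let $\eta_u=u^{-\mu}$, where
$$\frac{(2H-1)(1-H)}H<\mu<\min(2H-1,\,1-H).$$
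Such a $\mu$ exists because $1/2<H<1$. Call $t$ a *crossing* if $X(t)+S(t)>u$.

Chernoff's bound with parameter $\theta(t)$, together with (BT) and (18), gives
$$\tilde P(\text{there is a crossing in }[t,t+1])\le Ce^{-\Phi(t)}.$$
Suppose we also require $|\hat Y(t)|>\eta_uu/2$. Using the parameters $\theta(t)\pm\eta_u\theta_u$ for $\hat Y(t)$ then gains the factor
$$\exp\big(-\tfrac12\eta_u^2\theta_uu+O(\eta_u\theta_u^2u)\big)\le\exp(-\eta_u^2u^\alpha/C),$$
because $\theta_u=o(\eta_u)$. By (19), a factor of the same form is gained relative to $e^{-\Phi(t^\circ)}$ when $|\log(t/t_u)|>\eta_u/2$.

Since $\eta_u^2u^\alpha$ is a positive power of $u$, any polynomial number of events of these two kinds has total probability $o(\Gamma(u))$.

**Step 6: blocks.** We follow Pickands' method. Fix $B>0$ and put $\ell=Bz_u^{-1/H}$. For integers $i$ with $|i\ell|\le\eta_u$, consider the blocks $[t_{(i)},t_{(i+1)}]$, where $t_{(i)}=t_ue^{i\ell}$. Their lengths are of order $u^{2-1/H}$. This is $o(\theta_u^{-2})$ and $o(u^H)$, and $u^H=o(\eta_uu)$.

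Call block $i$ *good* if $|\hat Y(t_{(i)})|\le\eta_uu$. By Step 5, only crossings in good blocks matter. Put
$$\underline z_i=\frac{u+bt_{(i)}-\max\hat Y}{t_{(i)}^H},\qquad \overline z_i=\frac{u+bt_{(i)}-\min\hat Y}{t_{(i)}^H},$$
with the extrema taken over block $i$.

For $|x|\le2\eta_uu$, the derivative of $(u+bt-x)/t^H$ with respect to $\log t$ is $O(\eta_uz_u)$ on the blocks. The lower bound on $\mu$ gives $\eta_uz_u\ell=o(1/z_u)$. So on a good block, the boundary $(u-S(t))/t^H$ for $\zeta(\log t)$ lies between $\underline z_i-o(1/z_u)$ and $\overline z_i+o(1/z_u)$. These levels are uniformly asymptotic to $z_u$, and the $o(1/z_u)$ terms change $\Psi$ by a factor $1+o(1)$.

Let $z_i$ be either $\underline z_i$ or $\overline z_i$. Step 5, (20) and Laplace's method give
$$\sum_i\tilde E[\Psi(z_i);\,i\text{ good}]\sim\frac{e^{-\mathcal I(u)}}{z_u\,t_u\ell\,\sqrt{\Phi_0''(t_u)}}=\frac{\Gamma(u)}{B\mathcal H}.\tag{21}$$
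The Riemann sum approximation is valid because the mesh is $o(u^H)$.

Write $P_n(z)=P(\max_{[0,n\ell]}\zeta>z)$. For $z\sim z_u$, (P) gives $P_1(z)\le(\mathcal H(B+1)+o(1))\Psi(z)$. Conditioning on $Y$ and using a union bound, we get
$$\limsup_{u\to\infty}\frac{\tilde P(\mathcal C)}{\Gamma(u)}\le\frac{\mathcal H(B+1)}{B\mathcal H}.$$

For the lower bound, let $d_n=P_{n+1}(z)-P_n(z)$. By stationarity, $d_n$ is the probability that $\zeta$ exceeds $z$ on a given block but on none of the next $n$. It also equals the corresponding probability for the previous $n$ blocks. In particular $d_n$ is nonincreasing. For $n=\lfloor1/\ell\rfloor$, (P) gives
$$d_n\ge\frac{P_{2n}(z)-P_n(z)}n\sim B\mathcal H\Psi(z).$$
We have fewer than $n$ blocks. So the probability that $\zeta$ exceeds $z$ on a given block and on no other is at least
$$2d_n-P_1(z)\ge\big(2B\mathcal H-\mathcal H(B+1)-o(1)\big)\Psi(z).$$

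Given $Y$, apply this to each good block $i$ at its own level $\overline z_i+o(1/z_u)$. Each resulting event implies $\mathcal C$. The events are pairwise disjoint, because exceeding the higher of two levels implies exceeding the lower. By (21),
$$\liminf_{u\to\infty}\frac{\tilde P(\mathcal C)}{\Gamma(u)}\ge2-\frac{\mathcal H(B+1)}{B\mathcal H}.$$
Let $B\to\infty$. ∎

## 6. Proofs of Theorem 2 and Corollary 3

*Proof of Theorem 2.* For $\kappa\ne\kappa_c$, the lower bounds follow from Proposition 7 (let $\varepsilon\downarrow0$) and Proposition 8. For $\kappa=\kappa_c$, add the two lower bounds. This is allowed because Proposition 8 with $y=(a+b)s_*/2$ gives $P(\mathcal E\cap\mathcal G)=o(\Gamma(u))$.

For the upper bounds, let $I=\min(I_{\rm on},I_G)$. The claimed asymptotic expression is $e^{-(I+o(1))u^\alpha}$, so events with exponential rate greater than $I$ are negligible. Fix $\varepsilon$ as in Proposition 7 if $\kappa\le\kappa_c$, and fix $\delta_1$ as in Proposition 8 if $\kappa\ge\kappa_c$. We then choose $\delta$ small, and finally $g<b$ close to $b$. Split $\{V>u\}$ according to $A_g/u$.

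*The range $A_g\le\delta u$.* Here $S(t)\le(a+b)\delta u-gt$. By (11), the conditional probability of $\{V>u\}$ given $Y$ has rate at least $I_G(g/b)^{2H}(1-(a+b)\delta)^\alpha$. This tends to $I_G$ as $\delta\downarrow0$ and $g\uparrow b$. If $\kappa<\kappa_c$, the range is therefore negligible.

If $\kappa\ge\kappa_c$, the same bound and (15) show that the part on $\mathcal G^c$ is negligible for small $\delta$ and $b-g$. Crossings outside $\mathcal W$ are then negligible too, by (11), because $t_u/u$ is the unique minimizer defining $I_G$. What remains is contained in $\mathcal C\cap\mathcal G$ and contributes at most $(1+o(1))\Gamma(u)$.

*The range $A_g\ge(s_*-\delta)u$, when $\kappa\le\kappa_c$.* By Proposition 7, this contributes at most $(K_{\gamma+\varepsilon}+o(1))\pi(u)$.

*The remaining range.* This is $A_g/u\in F$, where $F=[\delta,s_*-\delta]$ if $\kappa\le\kappa_c$, and $F=[\delta,\infty)$ otherwise. For $\kappa=\infty$ it is negligible by (6).

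Let $\kappa<\infty$ and $s_b=H/(b+aH)$. By (12), $J_b$ is strictly concave on $[0,s_b]$, with $J_b(0)=I_G$, and it equals $j$ on $[s_b,\infty)$. Hence $J_b\ge I$. Equality can hold only at $0$ or, when $\kappa\le\kappa_c$, at $s_*$. Therefore $\inf_FJ_b>I$. Since $J_g\to J_b$ uniformly as $g\uparrow b$, (13) shows that this range is negligible for $g$ close to $b$.

Letting $\varepsilon\downarrow0$ proves the asymptotics. Formula (1) fails for $\kappa\le\kappa_c$ because $K_\gamma>K_0$. It fails for $\kappa>\kappa_c$ because (14) gives $\pi(u)=o(\Gamma(u))$. ∎

*Proof of Corollary 3.* Here $T^r$ is subexponential and $\bar F(s)\sim s^{1-\beta}e^{-\lambda s^\beta}/(\lambda\beta ET)$. By Theorems 1 and 2, it remains to evaluate $\pi(u)$ when $\beta<2-2H$.

Let $s(z)$ solve $u-as=zs^H$. Then $\pi(u)=\int\varphi(z)\bar F(s(z))\,dz$. Choose $z_0$ with $u^{\beta/2}=o(z_0)$ and $z_0=o(u^{1-H})$. The range $|z|>z_0$ contributes $o(\bar F(u/a))=o(\pi(u))$.

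For $|z|\le z_0$ we have $s\sim u/a$, $s'=O(u^H)$ and $s''=O(u^{2H-1})$. So $z^2/2+\lambda s(z)^\beta$ has second derivative $1+O(u^{\beta+2H-2})\to1$ there. Comparison with $z=0$ shows that its global minimizer is $O(u^{\beta/2})$. Laplace's method gives the formula. ∎
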